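\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{\sc Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\as}{{\rm a}}
\newcommand{\ds}{{\rm d}}

\begin{document}

\begin{center}
{\Large Internal diffusion limited aggregation\\
for a random walk having infinite variance}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $[-l_m,r_m]$ be the occupied block around the origin in internal diffusion limited aggregation of $m$ particles driven by a random walk $S$ on $\Z$. Suppose that $S_n$, suitably scaled, converges to a strictly stable law of index $0<\alpha\le2$ and positivity parameter $\rho=1-\hat\rho\in(0,1)$. We show that almost surely
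$$\frac{r_m}{m}\to\rho\kappa,\qquad \frac{l_m}{m}\to\hat\rho\kappa,\qquad\mbox{where}\quad
\kappa=\frac{\Gamma(\alpha)\,\rho^{\alpha\rho-1}\hat\rho^{\,\alpha\hat\rho-1}}{\Gamma(\alpha\rho)\Gamma(\alpha\hat\rho)},$$
and we find the limiting density of the cluster outside the block. This settles a problem left open by da Costa, Thacker and Wade, who gave upper and lower bounds when $\rho=1/2$ and $1<\alpha<2$. For an arbitrary irreducible walk we show that the block holds all but $o(m)$ of the particles if and only if the walk is relatively stable, or is centred and attracted to the normal law. We also find the sublinear growth of the shorter side of the block for asymmetric Cauchy walks, and prove a shape theorem for asymptotically stable walks on $\Z^d$.
\end{abstract}

\section{Introduction}

Let $S=(S_n)$ be an irreducible random walk (r.w.) on $\Z^d$ with generic increment $X$. We write $P_x$ for its law when $S_0=x$, omit the subscript when $x=0$, and put $p_n(x)=P[S_n=x]$, $p=p_1$. For a finite set $B$ let $\tau_B=\inf\{n\ge0:S_n\notin B\}$. Internal diffusion limited aggregation (IDLA) \cite{DF} is the sequence of random sets
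$$\C_0=\emptyset,\qquad \C_j=\C_{j-1}\cup\{Z_j\},$$
where $Z_j$ is the first site outside $\C_{j-1}$ visited by the $j$-th of a sequence of independent copies of $S$ started at $0$. When $d=1$ we denote by $[-l_m,r_m]$ the largest interval of integers that contains $0$ and lies in $\C_m$.

For the simple r.w., Lawler, Bramson and Griffeath \cite{LBG} proved that $\C_m$ is asymptotically a ball. For $d=1$, da Costa, Thacker and Wade \cite{CTW} proved that $(l_m\wedge r_m)/m\to1/2$ a.s.\ if $EX=0$ and $EX^2<\infty$; Blach\`ere \cite{Bl} had needed a third moment. For walks attracted to a symmetric stable law of index $1<\alpha<2$, it is shown in \cite{CTW} that
\begin{equation}\label{old}
0<\liminf\frac{l_m\wedge r_m}{m}\le\limsup\frac{l_m\wedge r_m}{m}<\frac12\qquad\mbox{a.s.}
\end{equation}
The existence and the value of the limit were left open, and we know of no later improvement of (\ref{old}). The difficulty is that a positive fraction of the particles land outside the block, which later absorbs them. In this paper we find the limit, for every index and every skewness.

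For $d=1$ let $F$ be the distribution function of $X$ and put
$$A(x)=\int_0^x[1-F(t)-F(-t)]dt,\qquad H(x)=P[|X|>x].$$
We use the following conditions, as $x\to\infty$ or $n\to\infty$.

\medskip
{\bf (PRS)}\quad $A(x)>0$ for large $x$, and $xH(x)/A(x)\to0$.

\smallskip
{\bf (NRS)}\quad $-S$ satisfies (PRS).

\smallskip
{\bf (AS)}\quad For some $c_n>0$, $S_n/c_n$ converges in law to a limit $Y_1$ which is not a.s.\ zero if $d=1$, and is not carried by an affine hyperplane if $d\ge2$.

\medskip\noindent
Condition (PRS) holds if and only if $S_n/c_n\to1$ in probability for some $c_n>0$ (see \cite{R2}, \cite[Section 1]{U2}). A walk satisfying (PRS) or (NRS) is called {\it relatively stable}; any walk with a finite nonzero mean is an example. Under (AS), $Y_1$ is the value at time $1$ of a strictly stable L\'evy process $Y$ of some index $0<\alpha\le2$. Relatively stable walks are included, with $Y_t=\pm t$ and $\alpha=1$. For $d=1$ we put $\rho=1-\hat\rho=P[Y_1>0]$.

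In Uchiyama's treatment of the two-sided exit problem \cite{U2}, the exit distribution is computed from the Green function by conditioning on the last step, and the Green function at a single site is in turn recovered from the exit distribution. A similar two-way comparison appears here, with the growing cluster in place of an interval; see (\ref{last}) and (\ref{back}). For relatively stable walks we take two ideas from \cite{U2}. Spitzer's ladder height formula for the Green function of a half-line replaces the local limit theorem (Lemma \ref{ALLT}), and a distant site lying against the drift is reached by one long jump (Section 6).

The description of IDLA by an obstacle problem is due to Levine and Peres \cite{LP}. A nonlocal obstacle problem was obtained by Fr\'ometa and Jara \cite{FJ} for a deterministic long-range sandpile. Martingales formed by summing a function over the cluster are used by Jerison, Levine and Sheffield \cite{JLS}.

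\bigskip
{\bf 1.1.} {\sc Aggregation on $\Z$.}
\medskip

Under (AS) put
$$\kappa=\frac{\Gamma(\alpha)\,\rho^{\alpha\rho-1}\hat\rho^{\,\alpha\hat\rho-1}}{\Gamma(\alpha\rho)\Gamma(\alpha\hat\rho)}\quad\mbox{if }0<\rho<1,\qquad \kappa=\alpha\quad\mbox{if }\rho\in\{0,1\}.$$
For a bounded open set $D$ let $\zeta_D$ be the position of $Y$ at the time $\inf\{t>0:Y_t\notin D\}$.

\begin{theorem}\label{T1}
Let $d=1$, suppose (AS), and put $D=(-\hat\rho\kappa,\rho\kappa)$. Almost surely
$$r_m/m\to\rho\kappa,\qquad l_m/m\to\hat\rho\kappa,$$
and $m^{-1}\sum_{z\in\C_m}\delta_{z/m}$ converges weakly to the probability measure with density
\begin{equation}\label{prof}
\theta(x)=E\big[\,|\zeta_D|^{-1};\ \zeta_D/x\ge1\,\big].
\end{equation}
This density equals $1$ a.e.\ on $D$ and is less than $1$ a.e.\ off $D$.
\end{theorem}

\begin{rem}
(a) If $Y$ is symmetric, then for every $0<\alpha\le2$
$$\lim\frac{l_m\wedge r_m}{m}=\frac{\Gamma\big(\frac{1+\alpha}2\big)}{\sqrt\pi\,\Gamma\big(\frac\alpha2\big)}\qquad\mbox{a.s.},$$
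which is the limit missing in (\ref{old}).

(b) The law of $\zeta_D$ is explicit (Appendix (A)), hence so is $\theta$. In the symmetric Cauchy case $r_m\sim m/\pi$ and $\theta(x)=1-\sqrt{1-(\pi x)^{-2}}$ for $|x|>1/\pi$.
\end{rem}

The next result replaces the moment condition of \cite{CTW} by a necessary and sufficient one.

\begin{theorem}\label{T2}
For an arbitrary irreducible r.w.\ on $\Z$ the following are equivalent.

{\rm (i)} $(l_m+r_m)/m\to1$ a.s.

{\rm (ii)} $E\,\#(\C_m\setminus[-Km,Km])=o(m)$ for some constant $K$.

{\rm (iii)} Either $S$ is relatively stable, or $EX=0$ and $X$ is attracted to the normal law.

\noindent In particular, $(l_m\wedge r_m)/m\to1/2$ a.s.\ if and only if $EX=0$ and $X$ is attracted to the normal law.
\end{theorem}

Under (PRS), Theorem \ref{T1} gives $r_m\sim m$ but only $l_m=o(m)$. For tails of Cauchy type we can say more.

\begin{theorem}\label{T3}
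Suppose that (PRS) holds, that $F(-x)$ varies regularly with index $-1$, and that $H(x)=O(F(-x))$. Then
$$mF(-l_m)/A(l_m)\to1\qquad\mbox{a.s.}$$
In particular, if $1-F(x)\sim c_+/x$ and $F(-x)\sim c_-/x$ with $c_+>c_->0$, then
$$l_m\sim\frac{c_-}{c_+-c_-}\cdot\frac{m}{\log m}\qquad\mbox{a.s.}$$
\end{theorem}

\medskip
{\bf 1.2.} {\sc Aggregation on $\Z^d$.}
\medskip

\begin{theorem}\label{T4}
Suppose (AS) and put $R=m^{1/d}$. There are a probability density $\theta$ and an open set $\D\subset\R^d$, depending only on the law of $Y$, such that $s\D\subset\D$ for $0<s\le1$, $\theta=1$ a.e.\ on $\D$, $\theta<1$ a.e.\ off $\D$, and almost surely:

{\rm (i)} $\nu_m:=m^{-1}\sum_{z\in\C_m}\delta_{z/R}$ converges weakly to $\theta(x)dx$;

{\rm (ii)} for every compact $\Delta\subset\D$, $\;R\Delta\cap\Z^d\subset\C_m$ for all large $m$.

\noindent If $Y$ is rotation invariant, one may take for $\D$ the centred open ball of volume
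\begin{equation}\label{vol}
\frac{\Gamma\big(\frac{d+\alpha}2\big)}{\Gamma\big(\frac\alpha2\big)\Gamma\big(1+\frac d2\big)}.
\end{equation}
\end{theorem}

Thus in the plane the fraction of the particles that form the solid disc tends to $\alpha/2$.

Section 2 collects known facts and proves an averaged local limit theorem. In Section 3 we prove Theorem \ref{T4} except for its last assertion, which is proved with Theorem \ref{T1} in Section 4. Theorems \ref{T2} and \ref{T3} are proved in Sections 5 and 6. Two computations are left to the Appendix.

\section{Preliminaries}

For functions on $\Z^d$ we write $\mu(B)=\sum_{z\in B}\mu(z)$ and $\langle\mu,f\rangle=\sum_z\mu(z)f(z)$. Integer parts of vectors are taken coordinatewise. We abbreviate ``slowly varying'' to s.v.\ and refer to \cite{BGT} for regular variation.

For $d=1$ the variable $X^{(x)}=(X\wedge x)\vee(-x)$ has mean $A(x)$ and second moment $M(x):=\int_0^x2tH(t)dt\ge x^2H(x)$. Truncation and Kolmogorov's inequality therefore give
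\begin{equation}\label{kol}
P\Big[\max_{k\le n}|S_k-kA(x)|>\eta x\Big]\le\frac{2nM(x)}{\eta^2x^2}\qquad(0<\eta\le1).
\end{equation}

Under (AS) write $Ee^{i\xi\cdot Y_t}=e^{-t\psi(\xi)}$, so that $\psi(s\xi)=s^\alpha\psi(\xi)$ for $s>0$. There is a function $b=b(R)$, regularly varying with index $\alpha$, such that
\begin{equation}\label{chf}
b(R)\big(1-Ee^{i\xi\cdot X/R}\big)\to\psi(\xi)\qquad(R\to\infty).
\end{equation}
If $Y$ is not deterministic, then ${\rm Re}\,\psi(\xi)\ge c|\xi|^\alpha$ with $c>0$. In this case we replace $p$ by $\frac12(p+\delta_0)$ and $b$ by $2b$. This changes neither $Y$ nor the law of $(\C_m)$, and it makes the walk aperiodic. By the local limit theorem \cite{Rv}, $R^dp_{\lfloor tb\rfloor}(\lfloor Rx\rfloor)$ then converges pointwise to the density of $Y_t$ for each $t>0$.

If $Y$ is deterministic we may assume (PRS), by reflection. Then $A$ is s.v.\ and $M(x)=o(xA(x))$. We take $b(R)=R/A(R)$ and $Y_t=t$, and by (\ref{kol})
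\begin{equation}\label{wlln}
\max_{k\le tb}|S_k/R-k/b|\to0\quad\mbox{in probability, for each }t>0.
\end{equation}

For $d=1$ let $u_\as$ and $v_\ds$ be the renewal sequences of the strictly ascending and the weakly descending ladder heights. Put $U_\as(x)=\sum_{0\le k\le x}u_\as(k)$ and $V_\ds(x)=\sum_{0\le k\le x}v_\ds(k)$. Let $T$ be the entrance time into $\Omega=(-\infty,-1]$ and $g_\Omega(x,y)=\sum_nP_x[S_n=y,\,n<T]$. Spitzer's formula \cite[P19.3]{S} is
\begin{equation}\label{spitzer}
g_\Omega(x,y)=\sum_{k=0}^{x\wedge y}v_\ds(x-k)u_\as(y-k)\qquad(x,y\ge0).
\end{equation}
We also need the following fact.

\medskip
{\bf (L)}\quad Under (PRS) both $u_\as$ and $V_\ds$ are s.v.
\medskip

\noindent For oscillating walks this is in \cite{U1}; see also \cite[Section 1 and L(3.1)]{U2}. Otherwise $S$ drifts to $+\infty$, so $V_\ds$ is bounded and the ascending ladder epochs have finite mean. By the law of large numbers and (\ref{wlln}) the ladder height is then relatively stable. It takes the value $1$ with positive probability: arrange the steps of a path from $0$ to $1$ in increasing order. The renewal sequence of a relatively stable law on $\{1,2,\ldots\}$ with span $1$ is s.v.\ \cite{U0}, and (L) follows.

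Put $q_n=n^{-1}\sum_{k=0}^{n-1}p_k$. Under (AS) let $\q_t$ be the density of $t^{-1}\int_0^tP[Y_s\in\cdot\,]ds$, so that $\q_t(x)=t^{-d/\alpha}\q_1(t^{-1/\alpha}x)$.

\begin{lemma}\label{ALLT}
Suppose (AS). For each $t>0$, with $n=\lceil tb(R)\rceil$,
$$\q_t^R(x):=R^dq_n(\lfloor Rx\rfloor)\to\q_t(x)\quad\mbox{in }L^1(\R^d)\qquad(R\to\infty).$$
\end{lemma}

\begin{proof}
If $Y$ is not deterministic, the convergence in the local limit theorem holds in $L^1$ by Scheff\'e's lemma, and we integrate over time.

Suppose (PRS), so that $\q_t=t^{-1}1_{[0,t]}$. We may take $R$ to be an integer. Fix $0<\ep<t/2$, and put $I=[\ep R,(t-\ep)R]\cap\Z$ and $\gamma=V_\ds(R)u_\as(R)$. By (\ref{spitzer}) and (L), uniformly for $y\in I$,
$$g_\Omega(R,R+y)=\sum_{k=0}^Rv_\ds(k)u_\as(y+k)\sim\gamma .$$
Split the left side into the contribution $G'(y)$ of the times before $n$ and the remainder $G''(y)=E_R[g_\Omega(S_n,R+y);\,n<T]$. By (\ref{wlln}),
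$$\sum_{y\in I}|nq_n(y)-G'(y)|\le nP_R[T<n]=o(n).$$
With $N=\lfloor(1+t-\ep)R\rfloor$, formula (\ref{spitzer}) gives
$$\sum_{z=0}^Ng_\Omega(x,z)\le U_\as(N)\,[V_\ds(x)-V_\ds(x-N-1)].$$
The bracket is at most $V_\ds(N)$ for every $x$, by the renewal property. By (L) it is $o(V_\ds(R))$ uniformly for $|x-(1+t)R|\le\ep R/2$, and $S_n$ lies in this range with $P_R$-probability tending to $1$. Since $U_\as(N)=O(Ru_\as(R))$, we get $G''(I)=o(R\gamma)$. Hence
$$\sum_{y\in I}|nq_n(y)-\gamma|=o(n+R\gamma).$$
On the other hand $q_n(I)\to1-2\ep/t$ by (\ref{wlln}). It follows that $tR\gamma\sim n$, and then that $\sum_{y\in I}|q_n(y)-1/(tR)|\to0$. Let $\ep\downarrow0$.
\end{proof}

\begin{lemma}\label{exit}
Suppose (AS). There is $t_0$ such that, for large $R$ and $N=\lceil t_0b(R)\rceil$,
$$P_x[\tau_B\ge kN]\le2^{-k}\qquad(x\in\Z^d,\ \#B\le R^d,\ k\ge1).$$
\end{lemma}

\begin{proof}
By scaling we can choose $t_0$ so that the integral of $\q_{t_0}$ over any set of measure at most $1$ is at most $1/3$. Then $P_x[\tau_B\ge N]\le q_N(B-x)\le1/2$ for large $R$ by Lemma \ref{ALLT}. Apply the Markov property.
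\end{proof}

\section{Proof of Theorem \ref{T4} and related results}

For finite $B$ let $g^B(z)=\sum_nP[S_n=z,\,n<\tau_B]$ and $\omega^B(z)=P[S_{\tau_B}=z]$. Define the random functions
$$W_m=\sum_{j=1}^mg^{\C_{j-1}},\qquad\Theta_m=\sum_{j=1}^m\omega^{\C_{j-1}}.$$
Note that $W_m$ vanishes off $\C_m$, and that $\omega^{\C_{j-1}}$ is the conditional law of $Z_j$ given $Z_1,\ldots,Z_{j-1}$. Counting the visits to $z$ at times $0,\ldots,\tau_B$ in two ways gives $g^B+\omega^B=\delta_0+g^B*p$. Hence
\begin{equation}\label{last}
\Theta_m=m\delta_0+W_m*p-W_m .
\end{equation}
Put $Q_n=n^{-1}\sum_{k=0}^{n-1}\sum_{i=0}^{k-1}p_i$, which has total mass $(n-1)/2$. Convolving (\ref{last}) with $Q_n$ gives
\begin{equation}\label{back}
W_m=W_m*q_n-(\Theta_m-m\delta_0)*Q_n .
\end{equation}
The following lemma holds for every irreducible walk.

\begin{lemma}\label{mart}
{\rm (i)} If $|f|\le1$, then
$$P\Big[\,\Big|\sum_{z\in\C_m}f(z)-\langle\Theta_m,f\rangle\Big|>m^{2/3}\Big]\le2e^{-m^{1/3}/8}.$$

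{\rm (ii)} If $0\le f\le1$, then $E\exp\big(\frac12\langle\Theta_m,f\rangle\big)\le\exp\big(\sum_zf(z)\big)$.

{\rm (iii)} Almost surely, for all large $m$,
$$W_m*q_n(z)\le2n\quad\mbox{whenever }z\notin\C_m,\ |z|\le m^2\mbox{ and }n\ge(\log m)^3.$$

{\rm (iv)} $\bigcup_m\C_m=\Z^d$ a.s.
\end{lemma}

\begin{proof}
Part (i) is Azuma's inequality for the martingale differences $f(Z_j)-\langle\omega^{\C_{j-1}},f\rangle$.

Since $e^{-y}\le1-y/2$ on $[0,1]$, the sequence $\exp\big(\frac12\langle\Theta_m,f\rangle-\sum_{j\le m}f(Z_j)\big)$ is a supermartingale. The $Z_j$ are distinct, so $\sum_jf(Z_j)\le\sum_zf(z)$. This gives (ii).

We have $\max_xp_i(x)\le C(i+1)^{-1/2}$ \cite[P7.6]{S}, so that $Q_n\le C'\sqrt n$. Apply (ii) to $f=Q_n(z-\cdot)/(C'\sqrt n)$ to get
$$P[\Theta_m*Q_n(z)>2n]\le e^{-\sqrt n/(2C')}.$$
This is summable over the triples $(m,z,n)$ with $|z|\le m^2$ and $n\ge(\log m)^3$. If $z\notin\C_m$, then $W_m(z)=0$ and (\ref{back}) gives $W_m*q_n(z)\le\Theta_m*Q_n(z)$. Thus (iii) follows from the Borel--Cantelli lemma.

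For (iv), fix a path of positive probability from $0$ to $z$. Infinitely many of the walks begin with this path, and as long as $z$ is vacant each of them fills one of its finitely many sites.
\end{proof}

Suppose (AS) for the rest of this section, and write $\widehat w(\xi)=\int e^{i\xi\cdot x}w(x)dx$. Consider the obstacle problem
\begin{equation}\label{OP}
w,\theta\in L^1(\R^d),\quad w\ge0,\quad0\le\theta\le1,\quad w(1-\theta)=0,\quad\widehat\theta=1-\psi\widehat w .
\end{equation}

\begin{lemma}\label{uniq}
Problem (\ref{OP}) has at most one solution.
\end{lemma}

\begin{proof}
Given two solutions put $v=w_1-w_2$ and $f=\theta_1-\theta_2$. Then
$$vf=w_1(1-\theta_2)+w_2(1-\theta_1)\ge0,\qquad\widehat f=-\psi\widehat v.$$
If $Y_t=t$, this says $f=-v'$, so $v^2$ is non-increasing; since $v$ tends to $0$ at $\pm\infty$, $v=0$. Otherwise note that $\widehat v$ is bounded, $\widehat f\in L^2$ and $|\psi(\xi)|\ge c|\xi|^\alpha$, so $v\in L^2$. By Plancherel's identity
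$$0\le\int vf\,dx=-(2\pi)^{-d}\int{\rm Re}\,\psi\,|\widehat v|^2d\xi,$$
and again $v=0$. In both cases $f=0$ follows.
\end{proof}

\begin{proposition}\label{main}
Problem (\ref{OP}) has a solution $(w,\theta)$. The assertions of Theorem \ref{T4} other than the last hold with this $\theta$ and with a set $\D$ that coincides with $\{w>0\}$ up to a null set. If $Y$ is rotation invariant, so is $\D$.
\end{proposition}

\begin{proof}
With $R=m^{1/d}$ and $b=b(R)$ put
$$w_m(x)=\frac{W_m(\lfloor Rx\rfloor)}b,\quad\mu_m=\frac1{mb}\sum_zW_m(z)\delta_{z/R},\quad\vartheta_m=\frac1m\sum_z\Theta_m(z)\delta_{z/R}.$$
By Lemma \ref{mart}(i), applied to a countable dense family of test functions, $\nu_m-\vartheta_m\to0$ vaguely a.s. We fix a realisation for which this and Lemma \ref{mart}(iii) hold. Below, $n=\lceil tb\rceil$.

\smallskip
{\it Step 1: compactness.} For $\#B\le m$ and any set $\Delta$,
$$g^B(\Delta)\le nq_n(\Delta)+E(\tau_B-n)^+.$$
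By Lemma \ref{exit} the last term is an arbitrarily small multiple of $b$ when $t$ is large. With Lemma \ref{ALLT} this shows that $(\mu_m)$ is bounded and tight. Take a subsequence along which $\mu_m\to\mu$ weakly. Then $\mu_m*\q_t^R\to\mu*\q_t$ in $L^1$. Also $\mu_m*\q^R_t(x)=W_m*q_n(\lfloor Rx\rfloor)/b$, so (\ref{back}) gives
$$\|w_m-\mu_m*\q_t^R\|_1\le n/b\to t .$$
As $t$ is arbitrary, $(w_m)$ is Cauchy in $L^1$ along the subsequence. Its limit $w$ is the density of $\mu$.

\smallskip
{\it Step 2: the limit.} By (\ref{last}) and (\ref{chf}), $\widehat\vartheta_m\to1-\psi\widehat w$ pointwise along the subsequence. By L\'evy's continuity theorem $\vartheta_m$, and hence $\nu_m$, converges weakly to a probability measure. This is also the weak limit of $\chi_m(x)dx$, where $\chi_m(x)=1_{\C_m}(\lfloor Rx\rfloor)$. So it has a density $\theta\le1$, and $\chi_m\to\theta$ weak-$*$ in $L^\infty$. From $w_m(1-\chi_m)=0$ and the $L^1$ convergence of $w_m$ we get $w(1-\theta)=0$. Thus $(w,\theta)$ solves (\ref{OP}). By Lemma \ref{uniq} it depends neither on the subsequence nor on the realisation. This proves (i), and $w_m\to w$ in $L^1$ along the whole sequence.

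\smallskip
{\it Step 3: absence of holes.} The function $v_t=(w\wedge1)*\q_t$ is continuous. With ${\bf 1}=(1,\ldots,1)$,
$$b^{-1}W_m*q_n(z)=w_m*\q^R_t\Big(\frac{z+{\bf 1}}R\Big)\ge(w_m\wedge1)*\q_t^R\Big(\frac{z+{\bf 1}}R\Big).$$
Moreover $(w_m\wedge1)*\q_t^R\to v_t$ uniformly, since for every $K$ the difference is at most
$$\|\q_t^R-\q_t\|_1+K\|w_m-w\|_1+\|(\q_t-K)^+\|_1.$$
Put $\D_0=\bigcup_{t>0}\{v_t>2t\}$. By Lemma \ref{mart}(iii), every point of $\D_0$ has a neighbourhood $O$ such that $RO\cap\Z^d\subset\C_m$ for all large $m$. Since $\C_m\supset\C_{\lfloor s^dm\rfloor}$ for $s\le1$, the same is true of every point of the open set $\D=\bigcup_{0<s\le1}s\D_0$. This proves (ii). By (i), (ii) and the $L^1$ convergence $v_t\to w\wedge1$ as $t\downarrow0$,
\begin{equation}\label{incl}
\{w>0\}\subset\D\subset\{\theta=1\}\quad\mbox{up to null sets.}
\end{equation}
If $Y$ is rotation invariant, so is $w$ by uniqueness, and hence so is $\D$.

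\smallskip
{\it Step 4: equality in (\ref{incl}).} Fix $0<s<1$ and put $w^s(x)=s^{\alpha-d}w(x/s)$ and $\theta^s(x)=s^{-d}\theta(x/s)$. Since $g^{\C_j}$ is non-decreasing in $j$, $W_m/m$ is non-decreasing in $m$. Comparing $m$ with $\lfloor s^dm\rfloor$ and passing to the limit gives $v:=w-w^s\ge0$. By scaling, the Fourier transform of $\theta-\theta^s$ is $-\psi\widehat v$. Therefore
$$(\theta-\theta^s)*\q_t(x)=t^{-1}\big(Ev(x-Y_t)-v(x)\big)\quad\mbox{a.e.}$$
On $\{w=0\}$ we have $v=0$, so the right side is non-negative. Letting $t\downarrow0$ we get $\theta^s\le\theta\le1$ a.e.\ on $\{w=0\}$. As $\theta^s>1$ on $s\{\theta=1\}$, this set lies in $\{w>0\}$ up to a null set. Letting $s\uparrow1$ shows that the three sets in (\ref{incl}) have the same finite measure.
\end{proof}

\section{Proof of Theorem \ref{T1} and of formula (\ref{vol})}

\begin{lemma}\label{ident}
Suppose (AS). Let $D$ be a bounded open set with $sD\subset D$ for $0<s\le1$. Let $\sigma$ be independent of $Y$, with $P[\sigma\le s]=s^d$ for $0\le s\le1$. If $\sigma\zeta_D$ has a density $\theta\le1$ that equals $1$ a.e.\ on $D$, then $\theta$ is the density in Proposition \ref{main}, and $\D=D$ up to a null set.
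\end{lemma}

\begin{proof}
Let $\tau=\inf\{t>0:Y_t\notin\sigma D\}$, which has finite mean. By scaling, $Y_\tau$ has the law of $\sigma\zeta_D$. The measure $E\int_0^\tau1(Y_t\in\cdot)dt$ has a density $w$ that vanishes off $D$. Dynkin's formula for $e^{i\xi\cdot x}$ reads $\widehat\theta=1-\psi\widehat w$. So $(w,\theta)$ is the solution of (\ref{OP}). Finally $\{w>0\}\subset D\subset\{\theta=1\}$ up to null sets, and both outer sets coincide a.e.\ with $\D$.
\end{proof}

{\bf Proof of Theorem \ref{T1}.}
Here $\sigma$ is uniform on $[0,1]$. As in Khinchin's representation of unimodal laws, $\sigma\zeta_D$ has the density (\ref{prof}), which is non-increasing in $|x|$ on each half-line and constant on each side of $0$ within $D$. We check in Appendix (A) that
\begin{equation}\label{balance}
E[\zeta_D^{-1};\,\zeta_D>0]=1\ \mbox{ if }\rho>0,\qquad E[|\zeta_D|^{-1};\,\zeta_D<0]=1\ \mbox{ if }\hat\rho>0.
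\end{equation}
So Lemma \ref{ident} applies, and the assertions about $\theta$ follow from Proposition \ref{main}. Since $\theta<1$ a.e.\ off $D$, the convergence of $\nu_m$ gives $\limsup r_m/m\le\rho\kappa$.

For the lower bound let $\rho>0$. Since $\D=D$ a.e.\ and $s\D\subset\D$, we have $\D\supset D\setminus\{0\}$. Hence for small $\ep>0$ all integers in $[\ep m,(\rho\kappa-\ep)m]$ belong to $\C_m$ for large $m$. Successive intervals of this form overlap and $\C_m$ increases, so $\C_m$ contains all integers in $[z_0,(\rho\kappa-\ep)m]$ for some random $z_0$. The sites $0,\ldots,z_0$ are eventually occupied by Lemma \ref{mart}(iv). Thus $\liminf r_m/m\ge\rho\kappa$. The result for $l_m$ follows by reflection. \qed

\medskip
{\bf Proof of the last assertion of Theorem \ref{T4}.}
Let $D$ be the centred open ball of radius $r$, with volume $|D|$. Given $|\zeta_D|$, the point $\sigma\zeta_D$ is uniform in the ball of radius $|\zeta_D|$. So its density is
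$$|D|^{-1}E\big[(r/|\zeta_D|)^d;\ |\zeta_D|\ge|x|\big].$$
Lemma \ref{ident} applies if $|D|=E(r/|\zeta_D|)^d$. For $\alpha=2$ this is $1$. For $\alpha<2$, $r^2/|\zeta_D|^2$ has the beta law with parameters $\alpha/2$ and $1-\alpha/2$ \cite{BGR}, whose moment of order $d/2$ is (\ref{vol}). Since $\D$ is rotation invariant and $s\D\subset\D$, we have $\D\supset D\setminus\{0\}$. The origin is dealt with as above, with annuli in place of intervals. \qed

\section{Proof of Theorem \ref{T2}}

In both cases of (iii) we have (AS) with $\kappa=1$, so (iii) implies (i) by Theorem \ref{T1}. Bounded convergence shows that (i) implies (ii) with $K=1$. The last assertion follows from the equivalence and Theorem \ref{T1}.

It remains to derive (iii) from (ii). Put $h(x)=M(x)/x^2+|A(x)|/x$, a version of Pruitt's function \cite{P}. We show that
\begin{equation}\label{Hh}
H(x)/h(x)\to0\qquad(x\to\infty),
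\end{equation}
which implies (iii) by Appendix (B).

We may suppose that $K$ is a positive integer. Put $e_j=\#(\C_j\setminus[-Kj,Kj])$. For an integer $k\to\infty$ let
$$L=Kk,\qquad m=20L,\qquad x=2Km,\qquad n=\lfloor\delta/h(x)\rfloor .$$
By (\ref{kol}) we can fix $\delta>0$, depending only on $K$, so that $P[\max_{i\le n}|S_i|>L]\le1/4$. Note that $n\to\infty$.

Let $\pi=\Theta_k/k$, a random probability distribution, and let $\pi'$ be its restriction to $[-L,L]$. By assumption, and by Lemma \ref{mart}(ii) with $f$ the indicator of a site,
\begin{equation}\label{pi}
E\|\pi-\pi'\|_1=Ee_k/k\to0,\qquad E\|\pi'\|_2^2=O(1/k).
\end{equation}

Fix the clusters and an index $k<j\le m$. Run an auxiliary walk with initial law $\pi$, and put $\tau=\tau_{\C_{j-1}}$. Since $\C_i\subset\C_{j-1}$ for $i<k$, the strong Markov property shows that $S_\tau$ has law $\omega^{\C_{j-1}}$ under $P_\pi$. Put
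$$a_j=P_\pi\Big[|S_0|\le L,\ \max_{i\le n}|S_i|\le2L,\ \tau>n\Big].$$
This event occurs if $|S_0|\le L$, $\max_{i\le n}|S_i-S_0|\le L$ and $|S_\tau|>2L$. Hence
$$a_j\ge\omega^{\C_{j-1}}(\{|z|>2L\})-\tfrac14-\|\pi-\pi'\|_1 .$$
At least $m-k-(4L+1)\ge14L$ of the sites $Z_{k+1},\ldots,Z_m$ lie outside $[-2L,2L]$. Therefore
\begin{equation}\label{aj}
\sum_{k<j\le m}Ea_j\ge9L-o(L).
\end{equation}

Let $B=\C_{j-1}\setminus[-Km,Km]$, so that $\#B\le e_m$. For $0\le i<n$ consider the event
$$|S_0|\le L,\quad\tau>i,\quad|S_i|\le2L,\quad|S_{i+1}-S_i|>x,\quad S_{i+1}\notin B .$$
On it $|S_{i+1}|>Km$ and $\tau=i+1$, so these events are disjoint. Without its last requirement the event has probability at least $H(x)a_j$. Since $S_0$ is independent of the increments, that requirement removes at most
$$H(x)\sup_y\pi'(B-y)\le H(x)\|\pi'\|_2\sqrt{e_m}.$$
Thus
$$\omega^{\C_{j-1}}(\{|z|>Km\})\ge nH(x)\big(a_j-\|\pi'\|_2\sqrt{e_m}\big).$$
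By (\ref{pi}) and the Cauchy--Schwarz inequality, $E[\|\pi'\|_2\sqrt{e_m}\,]\to0$. Summing over $j$ and using (\ref{aj}) we obtain
$$o(L)=Ee_m\ge nH(x)\,(9L-o(L)).$$
So $nH(x)\to0$, which is (\ref{Hh}) along the multiples of $40K^2$. For $x\le x'\le2x$ we have $H(x')\le H(x)$ and $h(x')\ge\frac14h(x)-H(x)$. Hence (\ref{Hh}) holds without restriction. \qed

\section{Proof of Theorem \ref{T3}}

Throughout this section the assumptions of Theorem \ref{T3} are in force, and $b(x)=x/A(x)$. The function $\epsilon(x)=b(x)F(-x)$ is s.v.\ and tends to $0$. By Karamata's theorem $M(x)=O(x^2F(-x))$. Choose $L=L_m$, regularly varying with index $1$, so that $mF(-L)/A(L)\to1$. Then $L/m\sim\epsilon(L)\to0$, and
\begin{equation}\label{Lx}
m\epsilon(x)/x=L/x+o(1)\quad\mbox{uniformly for }x\ge L/4.
\end{equation}
We have to prove that $l_m/L\to1$ a.s.

\begin{lemma}\label{Wup}
Fix $\delta,\eta>0$. Uniformly for $L/4\le x\le m$ and intervals $I$ of length $\delta x$,
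$$W_m(I)\le(\delta+o(1))\,mb(x).$$
If in addition $I\subset(-\infty,-\eta x]$, then $W_m(I)=o(mb(x))$.
\end{lemma}

\begin{proof}
We first show that for each $\eta'\in(0,\frac13)$, uniformly for $\#B\le m$ and $y\in\Z$,
\begin{equation}\label{nodrop}
P_y\Big[\min_{k\le\tau_B}S_k<y-\eta'L\Big]\to0.
\end{equation}
Fix $K$, and let $x_i=2^iL$ for $0\le i\le i^*$, where $Km\le x_{i^*}<2Km$. By (\ref{kol}) and Potter's bound, the inequalities
$$|S_k-S_0-kA(x_i)|\le\eta'x_i\qquad(k\le b(x_i),\ i\le i^*)$$
all hold except with probability at most $C\sum_i\epsilon(x_i)\le C'\epsilon(L)(m/L)^{1/2}\to0$. They imply $S_k-S_0\ge-\eta'L$ for $k\le b(L)$. For large $m$ they also imply $S_k>S_0$ when $b(x_{i-1})<k\le b(x_i)$, because then $kA(x_i)\ge x_i/3$. By Lemma \ref{exit}, $P_y[\tau_B>b(x_{i^*})]$ is small when $K$ is large. This proves (\ref{nodrop}).

Let $\gamma$ be the maximum over $y\in I$ of the $P_y$-expected time spent in $I$ before $\tau_B$, and let $n=\lceil(\delta+2\eta')b(x)\rceil$. By (\ref{wlln}), with probability tending to $1$ a walk started in $I$ is at time $n$ more than $\eta'x$ to the right of $I$. By (\ref{nodrop}) it then returns to $I$ before $\tau_B$ with probability $o(1)$. So $\gamma\le n+o(1)\gamma$. As $\eta'$ is arbitrary, $\gamma\le(\delta+o(1))b(x)$. Both assertions follow from $g^B(I)\le\gamma P[S\mbox{ visits }I\mbox{ before }\tau_B]$ and (\ref{nodrop}).
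\end{proof}

The next lemma splits the mass deposited near $-x$ into a drift term and a one-jump term.

\begin{lemma}\label{flux}
Let $f$ be a $C^2$ function with $0\le f\le1$ and support in $[-2,-\frac12]$. Almost surely, uniformly for integers $L/4\le x\le m$,
\begin{equation}\label{bal}
\frac1x\sum_{y\in\C_m}f\Big(\frac yx\Big)=\frac1{xb(x)}\sum_yW_m(y)f'\Big(\frac yx\Big)+\frac Lx\int\frac{f(s)}{|s|}\,ds+o(1).
\end{equation}
\end{lemma}

\begin{proof}
We have $m^{2/3}=o(L)$. So by Lemma \ref{mart}(i), a union bound over $x$, and (\ref{last}), the left side is a.s.
$$\frac1x\sum_yW_m(y)\,E\Big[f\Big(\frac{y+X}x\Big)-f\Big(\frac yx\Big)\Big]+o(1).$$

Consider first the terms with $y\le-x/4$. With $J=[-3x,x]$, Taylor's formula gives
$$\Big|f\Big(\frac{y+X}x\Big)-f\Big(\frac yx\Big)-\frac{X^{(x)}}xf'\Big(\frac yx\Big)\Big|\le C\Big(\frac{X^{(x)}}x\Big)^2\big(1_J(y)+1_J(y+X)\big).$$
By the second part of Lemma \ref{Wup}, these terms yield the first term on the right of (\ref{bal}) with an error $o(mb(x)M(x)/x^3)$. This error is $o(m\epsilon(x)/x)=o(1)$.

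The terms with $y>-x/4$ contribute $x^{-1}mb(x)E\Phi_m(-X/x)$, where
$$\Phi_m(t)=\int_{(-1/4,\infty)}f(s-t)\lambda_m(ds),\qquad\lambda_m=\frac1{mb(x)}\sum_yW_m(y)\delta_{y/x}.$$
The functions $\Phi_m$ vanish for $t\le1/4$ and are uniformly bounded by Lemma \ref{Wup}. If $x/L\to\infty$, the contribution is therefore $O(m\epsilon(x)/x)=o(1)$, as required.

By passing to subsequences it remains to treat the case $x=O(L)$, in which $x=o(m)$. We claim that $\lambda_m$ then converges vaguely to Lebesgue measure on $(0,\infty)$. By Lemma \ref{Wup} every limit point is dominated by that measure. Conversely, with $n=\lceil tb(x)\rceil$, (\ref{wlln}) gives
$$g^B([0,tx])\ge nq_n([0,tx])-nP[\tau_B<n]\ge n\big(1-o(1)-\omega^B([-2tx,2tx])\big).$$
Also $\Theta_m([-2tx,2tx])=o(m)$, since $\vartheta_m$ converges to a law without atoms. So $\liminf\lambda_m([0,t])\ge t$, which proves the claim.

It follows that $\Phi_m(t)\to\Phi(t):=\int_0^\infty f(s-t)ds$ locally uniformly. By regular variation of the left tail,
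$$\frac{E\Phi_m(-X/x)}{F(-x)}\to\int_0^\infty\Phi(t)\frac{dt}{t^2}=\int\frac{f(s)}{|s|}\,ds .$$
Now (\ref{Lx}) completes the proof.
\end{proof}

{\bf Proof of Theorem \ref{T3}.}
Take rational numbers $0<\eta<\delta<1/4$ and put $J_\eta=[-1-\eta,-1-\eta/2]$. Let $L/4\le x\le m$ and $n=\lceil\eta b(x)\rceil$. By Lemma \ref{ALLT}, $q_n\ge1/(2\eta x)$ at all but $o(x)$ sites of $[0,\eta x]$. Since $q_{2n}\ge\frac12q_n*q_n$, for large $m$ we get $q_{2n}\ge c/(\eta x)$ throughout $[\eta x/2,\eta x]$, with $c$ absolute. Lemma \ref{mart}(iii) now shows that a.s., for large $m$,
\begin{equation}\label{vac}
-x\notin\C_m\quad\Longrightarrow\quad W_m(xJ_\eta)\le C\eta^2xb(x),
\end{equation}
with $C$ absolute. The test functions below are chosen with $|f'|\le4/\eta$. So if $-x$ is vacant, the sites in $xJ_\eta$ contribute at most $4C\eta$ in absolute value to the drift term of (\ref{bal}).

{\it Upper bound.} Suppose that $x=l_m+1\ge L$ along a subsequence. Then $x\le m$ and $-x$ is vacant. Let $f$ increase from $0$ to $1$ on $J_\eta$, equal $1$ up to $-1+\delta$, and decrease to $0$ at $-1+\delta+\eta$. As the sites $-x+1,\ldots,0$ are occupied, (\ref{bal}) gives
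$$\delta\le4C\eta+\frac Lx\cdot\frac{\delta+2\eta}{1-\delta-\eta}+o(1).$$
Letting $m\to\infty$, $\eta\downarrow0$ and $\delta\downarrow0$ in turn gives $\liminf L/x\ge1$. Thus $\limsup l_m/L\le1$.

{\it Lower bound.} Suppose that along a subsequence some site $-x$ with $L/4\le x\le L$ is vacant. Let $f$ increase from $0$ to $1$ on $[-1-\delta-\eta,-1-\delta]$, equal $1$ up to $-1-\eta$, and decrease to $0$ on $J_\eta$. Then (\ref{bal}) gives
$$\delta+\eta\ge-4C\eta+\frac Lx\cdot\frac{\delta-\eta}{1+\delta}+o(1),$$
whence $\limsup L/x\le1$. So for each small $\ep>0$, all integers in $[-(1-\ep)L_m,-L_m/4]$ belong to $\C_m$ for large $m$. Since $L_m\to\infty$ and $L_{m+1}/L_m\to1$, we conclude from Lemma \ref{mart}(iv), as in Section 4, that $\liminf l_m/L\ge1$.

In the special case stated in the theorem, $A(x)\sim(c_+-c_-)\log x$, which gives the last formula. \qed

\section{Appendix}

{\bf (A)} We verify (\ref{balance}). By reflection it suffices to treat the first identity. Put $c=\rho\kappa$, $a=\hat\rho\kappa$, $\beta=\alpha\rho$ and $\hat\beta=\alpha\hat\rho$.

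If $Y_t=t$, then $\zeta_D=c=1$. If $\rho=1>\alpha$, then $c/\zeta_D$ has the beta law with parameters $\alpha$ and $1-\alpha$ \cite[Section III.3]{Be}, and its mean is $\alpha=c$.

If $\rho<1$ and $\beta=1$, then $Y$ has no positive jumps. It leaves $D$ upwards, at the point $c$, with probability $(a/\kappa)^{\alpha-1}=\hat\rho^{\hat\beta}$ \cite[Theorem VII.8]{Be}. Here $\kappa=\alpha\hat\rho^{\hat\beta}$, so this probability equals $c$.

In the remaining case $0<\rho<1$ and $\beta<1$. By Rogozin's formula \cite{R1}, the density of $\zeta_D$ at $z>c$ is
$$\frac{\sin\pi\beta}{\pi}\,c^\beta a^{\hat\beta}\,\frac{k(z)}z,\qquad k(z)=(z-c)^{-\beta}(z+a)^{-\hat\beta}.$$
Because $\beta a=\hat\beta c$, we have
$$\frac d{dz}\Big[\frac{a(z-c)k(z)}z\Big]=k(z)\Big[\frac{ac}{z^2}-\frac{\hat\beta\kappa}{z+a}\Big].$$
The function differentiated vanishes at $c$ and at $\infty$. Hence
$$ac\int_c^\infty\frac{k(z)}{z^2}dz=\hat\beta\kappa\int_c^\infty\frac{k(z)}{z+a}dz=\kappa^{1-\alpha}\,\frac{\Gamma(1-\beta)\Gamma(\alpha)}{\Gamma(\hat\beta)},$$
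and therefore
$$E[\zeta_D^{-1};\,\zeta_D>0]=\frac{\Gamma(\alpha)\,c^{\beta-1}a^{\hat\beta-1}\kappa^{1-\alpha}}{\Gamma(\beta)\Gamma(\hat\beta)}=\frac{\Gamma(\alpha)\,\rho^{\beta-1}\hat\rho^{\,\hat\beta-1}}{\kappa\,\Gamma(\beta)\Gamma(\hat\beta)}=1 .$$

\medskip
{\bf (B)} We show that (\ref{Hh}) implies (iii) of Theorem \ref{T2}. This dichotomy is known from the study of overshoots \cite{GM}; we include a proof for completeness.

Put $\lambda(x)=xA(x)/M(x)$. Then (\ref{Hh}) says that $x^2H/M=o(1+|\lambda|)$. Since $|A'|\le H$ and $M'=2xH$ a.e.,
$$x\lambda'(x)=\lambda(x)+o\big((1+|\lambda(x)|)^2\big)\quad\mbox{a.e.}$$
So for any $0<c<C$ and all large $x$, the function $|\lambda|$ increases at rate at least $c/(2x)$ while it lies in $[c,C]$. It follows that either $|\lambda|\to\infty$ or $\lambda\to0$.

In the first case $A$ is eventually of one sign and $xH(x)/A(x)\to0$, so $S$ is relatively stable. In the second case $x^2H(x)/M(x)\to0$, which is L\'evy's criterion for attraction to the normal law. Then $M$ is s.v., $E|X|<\infty$, and $EX=\lim A(x)=\lim\lambda(x)M(x)/x=0$.

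\end{document}
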